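\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem*{theorem}{Theorem}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\s}[1]{\mathbf{#1}}

\title{Polynomial-Time Formation of Rydberg Crystals in Disordered Gases with Chirped Laser Pulses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chirped laser pulses can arrange a few Rydberg excitations in a frozen gas into a crystal. For larger crystals the energy gaps that control this process can become exponentially small. We prove that spatially uniform chirps can nevertheless create a crystal of $m$ excitations in a time polynomial in $m$, in one, two and three dimensions. The result holds for any prescribed pattern with $m\geq15$, including the structures of minimum energy, in a sufficiently dense gas. The pulses do not depend on the random positions of the atoms, and the proof uses the full Van der Waals Hamiltonian without truncation. The degree of the polynomial is very large, so the result establishes scalability within the frozen gas model and is not an experimental recipe.
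\end{abstract}

\section{Introduction}

Ultracold gases become strongly coupled when some of their atoms are excited to Rydberg states. The repulsion between the excitations then favours crystalline order, even when the atoms themselves lie at random positions. It is natural to ask whether light that has no spatial structure of its own can bring about this order efficiently.

Pohl, Demler and Lukin \cite{Pohl} proposed to follow the many-body ground state with a frequency chirp. Van Bijnen \emph{et al.}~\cite{Bijnen} tailored such chirps to four cold atomic systems and simulated the formation of chains of five or six excitations. They also computed minimum-energy structures in two and three dimensions, but not their formation. Small crystals have since been created in optical lattices \cite{Schauss}, and numerical optimization has improved the pulses \cite{Cui,Mukherjee}.

The obstacle to larger crystals is that the existing excitations must move whenever a new one enters. At weak Rabi frequency $\Omega$, the gap between chains of $m$ and $m+1$ excitations scales as $\Omega^{2m-3}$ \cite{Pohl}. Stronger driving opens this gap in simulations of small systems, but adiabatic following is slow even for a few excitations \cite{Petrosyan}. Larger ordered states have been obtained by supplying spatial information from outside, through tweezer arrays \cite{Ebadi} or site-dependent detunings \cite{Miao}, and excitation patterns can be imprinted with shaped light \cite{SLM}. General results on global control \cite{Lloyd,Cesa,Hu,Werner} also start from a known arrangement of spins. In a disordered gas, off-resonant light sets a preferred distance between excitations \cite{Garttner}, but does not prescribe their number and pattern. To our knowledge, no polynomial bound on the time needed to crystallize a disordered gas with uniform light has been proved in any dimension.

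In this paper we prove such a bound. Any pattern of $m\geq15$ excitations can be created to accuracy $\delta$, with an atom number and a duration that are polynomial in $m/\delta$. Instead of following the ground state, we transfer one atom at a time by adiabatic passage, and arrange the chirps so that they select this atom by its distances to earlier excitations.

Several ingredients are borrowed. Conditional flips through interaction shifts go back to Lloyd \cite{Lloyd}. Chirps that permute levels robustly were studied by Leghtas, Sarlette and Rouchon \cite{Leghtas}. Commutators of permutations serve as a logical AND in Barrington's theorem \cite{Barrington}, and we erase auxiliary excitations in the manner of Bennett \cite{Bennett}.

Section \ref{system} defines the model, and Section \ref{select} introduces the elementary pulse sequences. Section \ref{physical} discusses the atomic systems that are covered. In Section \ref{perform} we assemble the sequence and prove the main result, which Section \ref{higher} applies to crystals of minimum energy. We conclude in Section \ref{concl}. Two appendices contain the estimates.

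\section{System description}\label{system}

We use the frozen gas model of Refs.~\cite{Pohl,Bijnen}. The excitation volume is a ball $B$ in $D=1$, $2$ or $3$ dimensions, and contains $N$ two-level atoms. Its radius is the unit of length, and $\hbar=C_6=1$. A configuration is the set $S$ of excited atoms. The Hamiltonian is
\begin{equation}\label{H}
H=H_0+\frac{\Omega(t)}{2}X,\qquad H_0\ket S=E_S\ket S,\qquad
E_S=\sum_{\{x,z\}\subset S}V_{xz}-\Delta(t)|S|,
\end{equation}
where $X=\sum_i\sigma^{(i)}_{\rm x}$ has norm $N$, and $V_{xz}=|\s r_x-\s r_z|^{-6}\geq v:=1/64$. The initial state is $\ket\emptyset$. Since $H$ is diagonal in the positions, we may solve the dynamics at fixed positions and average afterwards \cite{Bijnen}.

The configurations are the vertices of an $N$-dimensional cube. We write $S\pm x$ for $S$ with atom $x$ included or excluded. The edge that joins $S-x$ to $S+x$ is resonant when $\Delta$ equals its \emph{frequency}
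\begin{equation}
h_x(S)=\sum_{z\in S,\,z\neq x}V_{xz}.
\end{equation}
An edge leads \emph{down} from $S$ if it removes an excitation, and \emph{up} otherwise. Opposite edges of a square face reveal an interatomic distance, because
\begin{equation}\label{face}
h_x(S+z)-h_x(S-z)=V_{xz}.
\end{equation}
Two coincidences of frequencies occur for all positions: among the $N$ edges at $\emptyset$, and between the two edges leading down from a pair $\{x,z\}$. We call these \emph{forced degeneracies}.

The target is a set of $m\geq15$ sites $\s y_1,\dots,\s y_m\in B$ with smallest separation $d$. We require $|\s y_1|=1$, which a translation and relabelling can always achieve. The desired accuracy is $\delta<d/4$, and we put $M=m/\delta$. The construction uses a tolerance $\zeta$, a bin width $w$, a margin $\gamma$ and a Rabi frequency $\Omega$, with
\begin{equation}\label{scales}
\zeta=M^{-C_1},\quad N\geq M^{C_2},\quad w=N^{-C_3},\quad\gamma=N^{-C_4},\quad\Omega=N^{-C_5}.
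\end{equation}
The absolute constants $C_1,\dots,C_5$ are chosen sufficiently large, in this order. Constants in $O(\cdot)$ are absolute too. We divide the detuning axis into \emph{bins} of width $w$, with an offset drawn uniformly from $[0,w)$.

\section{Adiabatically selecting atoms}\label{select}

In every pulse the Rabi frequency is constant and the detuning increases linearly. The first pulse is the chirp of Ref.~\cite{Pohl}, stopped at two excitations.

\begin{lemma}\label{seed}
Suppose that the smallest pair energy is $V_{ab}\leq3v/2$, and that all others exceed it by at least $w$. A chirp from $\Delta=-v$ to $2v$ of duration $\Omega^{-36}$ takes $\ket\emptyset$ to $\ket{\{a,b\}}$, up to a phase and an error $O(N\Omega/w)$ in norm.
\end{lemma}

Every later pulse crosses a single bin at the rate $\beta=\Omega^{5/2}$. This is adiabatic for a one-photon resonance and too fast for multiphoton resonances.

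\begin{lemma}\label{bin}
Let $\mathcal S=\{S\}$ if no edge at $S$ has its frequency in the bin, and let $\mathcal S=\{S,S'\}$ if the edge $SS'$ does. Assume that
\begin{enumerate}
\item[(i)] the frequencies of all edges touching $\mathcal S$ are at least $\gamma$ from the ends of the bin;
\item[(ii)] in the second case, the other edges touching $\mathcal S$ differ in frequency from $SS'$ by at least $4w$;
\item[(iii)] moving one excitation of a member of $\mathcal S$ to another atom changes its energy by at least $w$.
\end{enumerate}
Then the chirp takes $\ket S$ to $\ket S$ in the first case and to $\ket{S'}$ in the second, up to a phase and an error $O(N^5\gamma^{-3}\Omega^{1/2}\log(1/\Omega))$.
\end{lemma}

Both lemmas are proved in Appendix \ref{appA}. A chirp thus exchanges the ends of a resonant edge. The state remains close to a single configuration, so phases play no role.

One resonance condition only confines an atom to a level set of the potential. To select a point we must test several distances at once, which by Eq.~(\ref{face}) means recognizing several faces of the cube. Take a configuration $A$, an atom $x\notin A$, and \emph{anchors} $z_1,\dots,z_q\in A$, with $1\leq q\leq4$. The vertices
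\[
A,\qquad A+x,\qquad A-z_i,\qquad A-z_i+x
\]
form $q$ squares with one common edge. We call this graph a \emph{book}. Its $r=3q+1\leq13$ edges have the frequencies
\begin{equation}\label{labels}
f_0=h_x(A),\quad f_i=h_x(A-z_i),\quad g_i=h_{z_i}(A),\quad\bar g_i=h_{z_i}(A+x).
\end{equation}

Label these edges $1,\dots,r$. More generally, consider any connected triangle-free graph whose edges carry distinct labels from this list. Let the letter $t_j$ exchange the ends of edge $j$, and do nothing if that edge is absent. A word in these letters represents a sequence of chirps.

\begin{lemma}\label{word}
There is a word $W_q$ that acts as the identity on every such graph except the labelled book. On the book it acts as the cycle $A\to A+x\to A-z_1+x\to A$ if $q\geq2$. If $q=1$, it flips $x$ at all four vertices.
\end{lemma}

\begin{proof}
With $t_j^2=1$ the words form a group. Its action on the book gives all permutations of the $n=2q+2$ vertices. For any other graph $G$, the words that act trivially on $G$ form a normal subgroup $K_G$. We claim that the action of $K_G$ on the book contains the alternating group $\mathrm{Alt}(n)$. By normality it suffices to find a transposition, a 3-cycle or, for $n\geq6$, any nontrivial permutation.

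If label $j$ is missing from $G$, take $t_j$. If edges $j$ and $k$ meet in the book but not in $G$, take $(t_jt_k)^2$, which is a 3-cycle on the book. Otherwise, some edges $j$ and $k$ meet in $G$ but not in the book. Indeed, in a triangle-free graph, edges that meet pairwise share a vertex, so identical adjacencies would make $G$ the book. For $n\geq6$ we then take $(t_jt_k)^3$. For $n=4$ the graph $G$ must be the star with four edges. With the labels in order around the square, $t_1t_2t_3t_4$ is a 5-cycle on the star and a 3-cycle on the square, and we take its fifth power. This proves the claim.

There are finitely many graphs $G$, and the commutator of two normal subgroups lies in their intersection. The action of $\bigcap_GK_G$ on the book therefore contains an iterated commutator $[\cdots[\mathrm{Alt}(n),\mathrm{Alt}(n)],\dots,\mathrm{Alt}(n)]$. This is $\mathrm{Alt}(n)$ for $n\geq6$ and the Klein four-group for $n=4$. In each case it contains the required permutation.
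\end{proof}

The four words $W_q$ are fixed once and for all, so their lengths are constants.

\section{Physical systems}\label{physical}

We need only the following property of the gas.
\begin{quote}
(A) The positions are independent, each with a probability density of at most $N^2$. With probability at least $1-1/N$, every point of $B$ is within $s=N^{-1/5}$ of an atom.
\end{quote}
For large $N$, it holds in each of the four systems of Ref.~\cite{Bijnen}.

\emph{(i) Optical lattices:} Let the lattice fill $B$ with one atom per site, so that its spacing is $O(N^{-1/D})$. Each atom occupies a wave packet of fixed shape within its own cell, with density $O(N)$. This zero-point spread provides all the randomness we need.

\emph{(ii) Bose-Einstein condensates:} A product state with a Thomas-Fermi profile proportional to $1-|\s r|^2$ gives independent positions. A ball of radius $s/2$ centred in $B$ has probability at least a constant times $s^{D+1}$. The probability that it is empty is thus exponentially small in $N^{1/5}$, and $O(s^{-D})$ such balls cover $B$.

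\emph{(iii--iv) Thermal clouds in dipole traps and magneto-optical traps:} We let the lasers cut the volume $B$ out of the Gaussian cloud. The density in $B$ is bounded above and below, and the same argument applies.

\section{Performing the chirps}\label{perform}

\subsection{Auxiliary excitations}\label{aux}

The crystal is built on a \emph{scaffold} of 15 sites, $\s a,\s b,\s c,\s e,\s p_1,\dots,\s p_{11}$, which is the same for all targets up to orientation. It provides a frame of reference and keeps the dynamics away from the forced degeneracies. Bold letters denote ideal sites and italic letters the corresponding atoms. We use $V$ and $h$ for both.

Put $\s a=\s y_1$, $\s b=-\s a$ and $F(\s x)=V_{\s{xa}}+V_{\s{xb}}$. By convexity, the minimizers of $F$ in $B$ are the centre if $D=1$, and the equator $\{|\s x|=1,\ \s x\cdot\s a=0\}$ if $D\geq2$. Let $\s c$ be one of them. Then $F(\s c)=2v_c$, with $v_c=1$ for $D=1$ and $v_c=1/8$ otherwise.

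The site $\s e$ lies a small fixed distance $\ell$ from $\s c$: we take $\s e=\ell\s a$ for $D=1$ and $\s e=(1-\ell)\s c$ otherwise. The $\s p_k$ are generic points in small disjoint closed balls that avoid $\s a,\s b,\s c$. These balls are fixed before $\ell$ is chosen. For $D\geq2$, we put $\s p_1$ in the plane of $\s a,\s b,\s c$, on the opposite side of the axis $\s{ab}$ from $\s c$. For $D=3$, we put $\s p_2$ outside this plane.

Each site is represented by the atom $x$ that minimizes a \emph{key} $\kappa(x)$. The atoms $a,b$ are the most distant pair, and the keys are as follows.
\begin{center}
\begin{tabular}{ll}
site & key\\ \hline
$\s b$ & $V_{xa}$\\
$\s c$ & $V_{xa}+V_{xb}$\\
$\s e$ & $[V_{xc},\ V_{xa}+V_{xb}]$\\
$\s p_1$ & $[V_{xa},\ V_{xb},\ V_{xc}+V_{xe}]$\\
$\s p_2$ & $[V_{xa},\ V_{xb},\ V_{xp_1}]$\\
$\s p_3,\dots,\s p_{11},\ \s y_2,\dots,\s y_m$ & $[V_{xa},\ V_{xb},\ V_{xp_1},\ V_{xp_2}]$
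\end{tabular}
\end{center}
A bracket stands for the largest absolute deviation of the listed quantities from their values for the ideal sites. For $D=1$, the name $a$ goes to the end nearer to $e$. For $D\geq2$, the names $a,b$ are assigned so that the minimum key of $\s p_1$ is the smaller of the two possibilities.

Starting from $\{a,b\}$, we add the atoms for $\s c,\s e,\s p_1,\dots,\s p_{11},\s y_2,\dots,\s y_m$, and then remove $p_{11},\dots,p_1,e,c,b$. Each addition or removal is a \emph{step}. The configurations before and after the steps are the \emph{checkpoints}.

Every step after the addition of $c$ uses a book. Its anchors are the atoms that appear in the key, with three exceptions. To add $e$ we use only $c$, to add $p_1$ we use only $a,b$, and to remove $b$ we use $a,y_2$. In terms of ideal sites, such a step connects two sets $Y$ and $Y+\s y$, with anchors $\s z_i\in Y$. Appendix \ref{appB} proves the following three facts.

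\begin{lemma}\label{ideal}
The scaffold can be chosen, and $\s y_2,\dots,\s y_m$ moved by at most $\delta/2$, so that all sites are at least $M^{-O(1)}$ apart and the following holds. In every step that uses a book, the numbers
\[
h_{\s z}(Y)\ \ (\s z\in Y),\qquad h_{\s z}(Y+\s y)\ \ (\s z\in Y+\s y),\qquad h_{\s y}(Y-\s z_1)
\]
differ pairwise by at least $4\zeta$. The only exception is $h_{\s a}=h_{\s b}$ in $\{\s a,\s b,\s c\}$ and, for $D\geq2$, in $\{\s a,\s b,\s c,\s e\}$.
\end{lemma}

From now on the ideal sites are these displaced ones.

\begin{lemma}\label{near}
If every point of $B$ is within $s$ of an atom, there is an orthogonal map $R$ such that each selected atom is within $\xi=M^{O(1)}N^{-\theta}$ of the image of its site. Here $\theta>0$ is an absolute constant.
\end{lemma}

For large $C_2$, we therefore have $\xi\leq\delta/2$, the selected atoms are distinct, and all frequencies among them are within $\zeta/2$ of their ideal values.

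\begin{lemma}\label{generic}
The following statements hold with probability $1-O(1/N)$.
\begin{enumerate}
\item[(a)] Any two edges within 15 flips of the same checkpoint differ in frequency by more than $4w$, apart from the forced degeneracies.
\item[(b)] These frequencies are all at least $\gamma$ from the ends of the bins.
\item[(c)] For each site, the key of every other atom exceeds that of the selected atom by more than $4w$. For $\s p_1$ and $D\geq2$, this also holds when the other atom's key is computed with $a$ and $b$ exchanged.
\end{enumerate}
\end{lemma}

\subsection{Chirp properties}

The full sequence has four parts.
\begin{enumerate}
\item Apply the chirp of Lemma \ref{seed}.
\item To add $c$, cross the bins that meet $[2v_c-\zeta,2v_c+\zeta]$, in increasing order.
\item For each further addition, list all assignments of distinct bins to the edges of the book in which every bin centre is within $\zeta$ of the ideal frequency (\ref{labels}). Sort the list by increasing nominal key, and apply $W_q$ once for each assignment.
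\item For each removal, form the sequence of part 3 that would add the atom, and apply its chirps in reverse order.
\end{enumerate}
The \emph{nominal key} is the key computed from the bin centres through $V_{xz_i}=f_0-f_i$. When adding $e$ we also use $V_{xa}+V_{xb}=f_1$, and when adding $p_1$ we use $V_{xc}+V_{xe}=f_1+f_2-f_0$. At most four bin centres enter any quantity, so rounding changes a key by at most $2w$. None of these instructions refers to the positions of the atoms.

\subsection{Excitation dynamics}

Assume the conclusions of Lemmas \ref{near} and \ref{generic}. Lemma \ref{seed} then gives $\{a,b\}$. In part 2, the first resonance encountered is that of $c$, the atom of lowest frequency. Afterwards, $a$ and $b$ have frequencies near $v_c+v$, and every upward edge has frequency at least
\begin{equation}\label{up}
2v_c+v-O(\xi).
\end{equation}
No further resonance occurs, and the state is $\{a,b,c\}$.

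For a later step, fix one assignment of bins and one of the two checkpoints, $T$. Let $G$ be the connected component of $T$ formed by the edges with frequencies in these $r$ bins. It includes all accidental resonances that the word could reach.

\emph{The graph $G$ avoids the forced degeneracies.} Suppose that $G$ contains a configuration with fewer than two excitations, and take a shortest path to one. No two edges of this path form a forced degeneracy. By Lemma \ref{generic}(a), no two of its first $r+1$ edges could share a bin, so it has at most $r$ edges. We rule this out in three cases.

When a target atom is added or a scaffold atom is removed, $|T|\geq15$. After $r\leq13$ flips at least two excitations remain.

When some $p_k$ is added, neither $c$ nor $e$ is an anchor, and all bins lie below a bound independent of $\ell$. While both $c$ and $e$ are excited, removing either needs a frequency of at least $\ell^{-6}/2$. For small $\ell$, both stay excited.

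When $e$ is added, $r=4$. As $\ell\to0$, each bin is either low, at $2v_c+o(1)$, or high, at $\ell^{-6}+O(1)$. We claim that along the path every excitation is within $o(1)$ of $a$, of $b$, or of a minimizer of $F$, and that there is at least one near each of $a$ and $b$. An addition at high frequency lies within $O(\ell)$ of an existing excitation. An addition at low frequency has $F\leq2v_c+o(1)$, and lies near a minimizer. Removing the only excitation near $a$, or near $b$, needs a frequency $nv_c+n'v+o(1)$, with integers $0\leq n\leq7$ and $1\leq n'\leq7$. Since $v_c$ is a multiple of $8v$, this is neither low nor high. The claim follows, and again two excitations remain.

Thus $G$ has no forced degeneracies. It has at most $r$ edges, for otherwise a connected set of $r+1$ edges containing $T$ would violate Lemma \ref{generic}(a). By the same lemma its edges lie in distinct bins. The cube has no triangles, so Lemma \ref{word} applies to $G$.

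Lemma \ref{bin} also applies at every vertex $S$ of $G$, as it does in part 2. Conditions (i) and (ii) follow from Lemma \ref{generic}(a,b). So does (iii), because moving an excitation from $z$ to $x$ changes the energy by $h_x(S-z)-h_z(S-z)$, and $S-z\neq\emptyset$.

\emph{Each step acts exactly once.} Let the checkpoints be $S$ and $S+x$, where $x$ is the selected atom. Let $\tau$ be the assignment whose bins contain the frequencies of the book formed by $S$, $x$ and the anchors. It is on the list, and its word takes $S$ to $S+x$.

Suppose that the word of some assignment moves $T\in\{S,S+x\}$. Then $G$ is a labelled book, whose squares are faces of the cube. Its bins satisfy $f_0>f_i$ and $\bar g_i>g_i$, so Eq.~(\ref{face}) fixes the direction of every edge. Hence $G$ has the form (\ref{labels}) for some $A$, $x'$ and $z_i'$. A downward edge of $T$ can carry a label only if their ideal frequencies agree to within $2\zeta$. Lemma \ref{ideal} therefore identifies these edges, and leaves the following possibilities.
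\begin{itemize}
\item $T=A+x'$. The edges $f_0$ and $\bar g_i$ show that $T=S+x$, that $x'=x$, and that the anchors are the intended ones. The assignment is $\tau$.
\item $T=A$. The edges $g_i$ show that $T=S$ and that the anchors are the intended ones, up to an exchange of $a$ and $b$ when $p_1$ is added and $D\geq2$. If $x'=x$, the previous case shows that the assignment is $\tau$. Otherwise it comes after $\tau$ on the list, by Lemma \ref{generic}(c).
\item $T=A-z_1'+x'$. This is impossible, since no downward edge of either checkpoint matches $f_1$.
\item $T=A-z_1'$. This vertex moves only if $q=1$, that is, when $e$ is added. Then $T$ would have an upward edge near $2v_c$, contrary to Eq.~(\ref{up}).
\end{itemize}
Consequently $S$ is unchanged until $\tau$ is reached, and $S+x$ is unchanged afterwards. Each chirp acts as an exchange, so the reversed sequence retraces the same path from $S+x$ to $S$. This establishes the removals as well.

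\subsection{Results}

The last checkpoint consists of the $m$ target atoms. There are $O(m)$ steps, each with $O(w^{-13})$ chirps. The total number $J=N^{O(1)}$ of chirps does not depend on $\Omega$. The evolution is unitary, so the errors of Lemmas \ref{seed} and \ref{bin} add in norm, and their sum is below $1/N$ for large $C_5$. The duration is at most $\Omega^{-36}+Jw\,\Omega^{-5/2}=N^{O(1)}$. Finally, Lemmas \ref{ideal} and \ref{near} each contribute at most $\delta/2$ to the error in position. We have proved the following.

\begin{theorem}
There is an absolute constant $C$ with the following property. Let $D\in\{1,2,3\}$, let $\s y_1,\dots,\s y_m\in B$ have smallest separation $d$, with $m\geq15$ and $|\s y_1|=1$, and let $0<\delta<d/4$. For every $N\geq(m/\delta)^C$ there is a sequence of at most $N^C$ spatially uniform linear chirps, of total duration at most $N^C$, that depends only on the target, $\delta$, $N$ and one random frequency offset. Applied to any gas that satisfies (A), with the Hamiltonian (\ref{H}), it has the following outcome with probability at least $1-C/N$. Exactly $m$ atoms are excited, and for some orthogonal map $R$ one of them lies within $\delta$ of each point $R\s y_j$.
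\end{theorem}

The probability includes the atomic positions, the offset and the final measurement. The freedom in $R$ is unavoidable, since an isotropic gas in uniform light has no preferred orientation.

\section{Minimum-energy crystals in one and higher dimensions}\label{higher}

Let $E(m)$ be the minimum interaction energy of $m$ points in $B$, and take a minimizer as the target. These are the chains, shell structures and hexagonal clusters studied in Ref.~\cite{Bijnen}. A minimizer has a point on the boundary, since a dilation would otherwise lower its energy. Comparison with equally spaced points on a diameter gives $d^{-6}\leq E(m)\leq m^7$, so that $d\geq m^{-7/6}$.

Choose $\delta=\eta d$ with $0<\eta<1/4$. Every pair distance in the prepared crystal is then within $2\eta d$ of its ideal value, so the order extends across the whole volume. The interaction energy obeys
\begin{equation}
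E(m)\leq E_{\rm int}\leq(1-2\eta)^{-6}E(m).
\end{equation}
The required atom number and duration are polynomial in $m/\eta$. This remains true if the atomic density is held fixed instead of the radius, because the unit of time then grows only as $N^{6/D}$.

The number $m$ is set by the list of steps and not by a final detuning. The target therefore need not be the ground state at any detuning. Square, triangular and cubic lattices, and lattices with prescribed defects, are covered in the same way.

\section{Conclusions and outlook}\label{concl}

We have shown that uniform chirped pulses can create any pattern of $m\geq15$ Rydberg excitations in a sufficiently dense disordered frozen gas, in polynomial time and in up to three dimensions. Neither knowledge of the positions nor local addressing is needed. The exponentially small gaps of weak-field ground-state following are therefore not a fundamental limit on crystal formation.

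The result concerns scaling. We have not optimized $C$, and the value that follows from the proof is very large. The sequence would far outlast the Rydberg lifetime and the validity of the frozen gas approximation, and for a few excitations the pulses of Refs.~\cite{Bijnen,Cui} are much faster. It remains open how small the exponent can be made, and whether a single strong chirp also achieves polynomial time.

\appendix

\section{A closer look at the elementary chirps}\label{appA}

\subsection*{Proof of Lemma \ref{seed}}

Change the signs of the basis states so that the couplings are $-\Omega/2$. Let $\psi>0$ be the ground state, with energy $\lambda_0$. Let $\phi$ be a real first excited state, and $\Gamma$ the gap. With $f=\phi/\psi$, the eigenvalue equations give the standard identity
\begin{equation}\label{dirichlet}
\Gamma=\frac\Omega2\sum_{\text{edges }SS'}\psi(S)\psi(S')\,[f(S)-f(S')]^2.
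\end{equation}

Among any three points of $B$, two are at most $\sqrt3$ apart. If $|S|\geq3$ and $\Delta\leq2v$, removing a suitable atom thus lowers $E_S$ by at least $1/27-v>1/50$. The set $\mathcal L=\{S:E_S\leq\min E+1/50\}$ therefore contains only configurations with $|S|\leq2$.

Suppose that $\Gamma\leq N\Omega$. Both states then have $\langle H_0\rangle\leq\min E+2N\Omega$, and hence weight at most $1/100$ outside $\mathcal L$. As they are orthogonal, the variance of $f$ on $\mathcal L$, with weights proportional to $\psi^2$, exceeds $0.98$. Two values of $f$ on $\mathcal L$ thus differ by at least 1.

Any two members of $\mathcal L'=\mathcal L\cup\{|S|\leq1\}$ are joined within $\mathcal L'$ by at most four edges, passing through $\emptyset$. So $f$ changes by at least $1/4$ on some edge in $\mathcal L'$. For $S\in\mathcal L'$ we have $E_S-\lambda_0\leq1$, and the eigenvalue equation gives $\psi(S)\geq(\Omega/2)\psi(S')$ for every neighbour $S'$. Since $\max_{\mathcal L}\psi\geq1/(2N)$, it follows that $\psi\geq(\Omega/2)^4/(2N)$ on $\mathcal L'$. Equation (\ref{dirichlet}) yields
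\[
\Gamma\geq\frac{(\Omega/2)^9}{64N^2}.
\]
This also holds if $\Gamma>N\Omega$, so $1/\Gamma=O(\Omega^{-11})$ throughout the chirp.

For a linear interpolation of duration $t$, in which the Hamiltonian changes by at most $N$ in norm, the adiabatic theorem \cite{Jansen} bounds the error by $O((N/\Gamma^2+N^2/\Gamma^3)/t)$, with $\Gamma$ the minimum gap. For $t=\Omega^{-36}$ this is $O(\Omega)$. At the two ends, $H_0$ has the ground states $\emptyset$ and $\{a,b\}$, with gaps of at least $w$. These states differ from $\psi$ by $O(N\Omega/w)$. \qed

\subsection*{Proof of Lemma \ref{bin}}

We may assume that $N^2\Omega/\gamma$ is small, since the bound is otherwise trivial. Let $P$, $P_1$ and $P_2$ project on $\mathcal S$ and on the configurations at distance one and two from it. Put $\Pi=P+P_1$, and let $K=\Pi H\Pi$ act on the range of $\Pi$. Below, a prime on a vector, an operator or an energy denotes $d/d\Delta$, and $L=\log(1/\Omega)$.

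By (i) and (ii), the unperturbed levels in $P_1$ are at least $\gamma$ from those in $P$. The coupling between these blocks shifts the eigenvalues of $PHP$ by $O(N^2\Omega^2/\gamma)\ll\Omega$. Let $u$ be the real normalized eigenvector of $K$ that starts near $\ket S$. Its eigenvalue $\lambda$ is separated from the rest of the spectrum of $K$ by at least $\Gamma/2$, where
\[
\Gamma=\gamma\quad\text{(first case)},\qquad
\Gamma=\min\Big\{\gamma,\sqrt{(\Delta-h)^2+\Omega^2}\Big\}\quad\text{(second case)},
\]
and $h$ is the frequency of $SS'$. At the ends of the bin, $u$ is within $O(N\Omega/\gamma)$ of the claimed initial and final states.

The operator $K'$ is a multiple of the identity plus $O(1)$. With $Q$ the reduced resolvent of $K$ at $\lambda$, we thus have $\|u'\|,\|Q\|=O(\Gamma^{-1})$ and $\|u''\|,\|Q'\|=O(\Gamma^{-2})$. Any vector $\chi$ in the range of $\Pi$ satisfies
\[
\|P_1\chi\|\leq\frac2\gamma\big(N\Omega\|\chi\|+\|(K-\lambda)\chi\|\big).
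\]
Apply this to $u$, to $u'$ and to $\chi_1=i\beta Qu'$, and use $\Gamma\geq\Omega$:
\[
\|P_1u\|=O(N\Omega/\gamma),\qquad\|P_1u'\|=O(N/\gamma),\qquad\|P_1\chi_1\|=O(N\beta/(\gamma\Gamma)).
\]
The leakage $\varrho=(1-\Pi)Hu=(\Omega/2)P_2XP_1u$ therefore obeys $\|\varrho\|=O(N^2\Omega^2/\gamma)$ and $\|\varrho'\|=O(N^2\Omega/\gamma)$. We cancel it with
\[
\chi_2=-(H_0-\lambda-iN\Omega)^{-1}\varrho.
\]

The vector $\chi_2$ has $O(N^2)$ components, with denominators $Z=E_T-\lambda-iN\Omega$ and $Z'=O(1)$. The eigenvalue $\lambda$ is within $N\Omega/2$ of $E_S$ before the resonance, if there is one, and of $E_{S'}$ after it. The difference between $E_T$ and this reference energy is linear in $\Delta$, with integer slope. If the slope vanishes, $T$ has as many excitations as the reference configuration and is at most three flips from it. It then arises by moving one excitation, and the difference is at least $w$ by (iii). In either case,
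\[
\int\frac{d\Delta}{|Z|}=O(L),\qquad\int\frac{d\Delta}{|Z|^2}=O\Big(\frac1{N\Omega}\Big).
\]

Insert $\varphi=e^{-i\int\lambda\,dt}(u+\chi_1+\chi_2)$ in the full Schr\"odinger equation. Up to the phase factor, the residual $(H-i\partial_t)\varphi$ equals
\[
(1-\Pi)H\chi_1+\Big(iN\Omega+\frac\Omega2X\Big)\chi_2-i\beta\chi_1'-i\beta\chi_2'.
\]
With $dt=d\Delta/\beta$, the time integrals of the norms of these four terms are, in order,
\[
O\Big(\frac{N^2\Omega L}{\gamma^2}\Big),\qquad
O\Big(\frac{N^5\Omega^3L}{\gamma\beta}\Big),\qquad
O\Big(\frac\beta{\Omega^2}+\frac\beta{\gamma^3}\Big),\qquad
O\Big(\frac{N^4\Omega L}\gamma\Big).
\]
At the ends of the bin, $\|\chi_1\|=O(\beta/\gamma^2)$ and $\|\chi_2\|=O(N\Omega/\gamma)$. By Duhamel's formula, the error is at most the sum of these contributions and the endpoint errors of $u$. Setting $\beta=\Omega^{5/2}$ gives the claim. \qed

\section{A closer look at the geometry and the disorder}\label{appB}

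We use the following consequence of the Remez inequality \cite{Brudnyi}. For a nonzero polynomial $p$ of degree at most $k$, the set $\{\s x\in B:|p|\leq\eta\max_B|p|\}$ has volume $O(\eta^{1/k})$. Let $\s z_1,\dots,\s z_n\in B$ be at least $\rho$ apart, with $1\leq n\leq20$ and $\rho,\eta\leq1$. Then, for any signs and any real $t$,
\begin{equation}\label{small}
\mathrm{vol}\Big\{\s x\in B:\Big|\sum_j\pm|\s x-\s z_j|^{-6}-t\Big|\leq\eta\Big\}=O(\eta^{1/120}/\rho).
\end{equation}
Indeed, multiplying the expression by $\prod_j|\s x-\s z_j|^6$ gives a polynomial of degree at most $6n$, whose modulus at $\s z_1$ is at least $\rho^{6(n-1)}$.

\subsection*{Proof of Lemma \ref{ideal}}

Two numbers on the list with the same subscript differ by one pair energy, which is at least $v$. It remains to treat different subscripts.

When $\s e$ is added, the frequencies of $\s a$ and $\s b$ are $v_c+v$ before the step and $2v_c+v+O(\ell)$ after it. The other numbers are $2v_c$, $F(\s e)$, $\ell^{-6}+2v_c$ and $\ell^{-6}+F(\s e)$. Since $0<F(\s e)-2v_c=O(\ell)$, they are distinct for small $\ell$, with the stated exceptions. For $D=1$, the site $\s e$ separates $h_{\s a}$ from $h_{\s b}$.

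When the $\s p_k$ are added, each new difference is a rational function of these sites. It has a pole as a function of the last $\s p_k$ that appears in it, so it does not vanish identically. A generic choice makes all of these finitely many differences nonzero. We fix such a choice.

For the remaining steps, replace $\s y_2,\dots,\s y_m$ by independent uniform points of $B$ within $\delta/2$ of them. Their densities are $O(\delta^{-3})$. With probability at least $3/4$, all sites are at least $\rho=M^{-O(1)}$ apart. Consider a difference with subscripts $\s z\neq\s z'$. If it involves a random site other than $\s z$ and $\s z'$, that site appears in one or two terms. Otherwise it involves at most 17 sites. Then either one of $\s z,\s z'$ is random and appears in between 1 and 16 terms, or the difference belongs to the scaffold and has been treated already. Equation (\ref{small}) and a union bound over the $O(m^3)$ differences show that a suitable choice exists for large $C_1$. \qed

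\subsection*{Proof of Lemma \ref{near}}

The most distant atoms are at least $2-2s$ apart, and hence within $O(\sqrt s)$ of an antipodal pair.

Suppose first that the earlier atoms sit exactly at their sites. The minimizers of the next scaffold key in $B$ are then the images of the next site under symmetries of $B$ that preserve the earlier sites:
\begin{itemize}
\item For $\s c$, this was noted in Section \ref{aux}.
\item For $\s e$ and $D=1$, the minimizers are $\pm\s e$, and the naming of $a,b$ accounts for the sign. For $D\geq2$, the gradient of $F$ at $\s c$ is nonzero and points inwards. On a small sphere around $\s c$, the function $F$ therefore has a unique maximum, which by symmetry is $\s e$.
\item For $\s p_1$, the distances to $\s a,\s b$ leave at most the azimuth about the axis undetermined. The sum $V_{\s{xc}}+V_{\s{xe}}$ takes its smallest value only at the azimuth opposite to $\s c$.
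\item The site $\s p_2$ is fixed up to reflection in the plane of the earlier sites.
\item Later sites are fixed uniquely, because $\s a,\s b,\s p_1,\s p_2$ affinely span the space.
\end{itemize}

Now let the earlier atoms have errors of at most $\xi'$. On the region where a scaffold key is bounded, these errors change it by $O(\xi')$. Some atom lies within $s$ of the next site, so the ideal key of the selected atom is within $O(\xi'+s)$ of its minimum. The \L{}ojasiewicz inequality \cite{Bochnak} states that, for a continuous semialgebraic function $f\geq0$ on a compact semialgebraic set, the distance to the zero set is at most a constant times a positive power of $f$. After adjusting $R$ by one of the symmetries above, the new error is thus at most a constant times a positive power of $\xi'+s$. The scaffold has 15 sites, so all its errors are $O(N^{-\theta})$, for some $0<\theta\leq1/5$.

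Target sites are at least $M^{-O(1)}$ from the anchors, so their minimum keys are at most $M^{O(1)}N^{-\theta}$. The slope of the pair potential is bounded away from zero on $(0,2]$, so the four distances to the anchors have the same accuracy. Differences of squared distances are linear in the position, and determine it through a fixed linear system of full rank. All target sites use the same anchors, so their errors do not accumulate. \qed

\subsection*{Proof of Lemma \ref{generic}}

With probability $1-O(1/N)$, the covering property in (A) holds and all atoms are at least $\rho=N^{-6}$ apart. We work on this event.

For (a), write the difference as $h_x(T)-h_{x'}(T')$, with $x\notin T$ and $x'\notin T'$. If $x=x'$, only $x$ and the at most 30 atoms in which $T$ and $T'$ differ appear, and each of the latter appears in one term. If $x\neq x'$, every atom of $T\cup T'$ other than $x,x'$ appears in one or two terms. Such an atom exists unless the degeneracy is forced.

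Consider a fixed expression in which an atom $z$ appears in one or two terms, and condition on all other positions. By (A) and Eq.~(\ref{small}), its modulus is at most $4w$ with probability
\begin{equation}\label{prob}
O(N^2w^{1/120}/\rho).
\end{equation}
There are $N^{O(1)}$ expressions involving at most 40 atoms, and a union bound deals with these.

Longer expressions need more care, because the checkpoint depends on the positions. Here $x\neq x'$, and we can choose $z$ outside the scaffold. Let $I$ consist of the scaffold atoms, of $x$, $x'$ and $z$, and of the atoms in which $T$ and $T'$ differ from the checkpoint. The size of $I$ is bounded. Every other atom in the expression represents a target site, and so minimizes the key of that site \emph{among the atoms outside $I$}.

The expression is thus specified by the atoms in $I$ and their roles, by the number of the checkpoint, and by the target sites whose atoms lie in $I$. There are $N^{O(1)}$ such descriptions. For a fixed description, the minimizers outside $I$ do not depend on $\s r_z$, since $z\in I$ and $z$ enters no target key. The bound (\ref{prob}) therefore holds for each description, and (a) follows for large $C_3$.

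For (c), a key always equals $|U(x)-t|$, where $U(x)$ is a sum of one or two pair energies and $t$ is one of $O(m)$ fixed numbers. Two distinct atoms $x,x'$ can have keys within $4w$ only if $U(x)$ is within $4w$ of $t\pm|U'(x')-t'|$. For a fixed choice of the atoms involved, the latter value does not depend on $\s r_x$. The bound (\ref{prob}) applies, and there are $N^{O(1)}$ choices.

For (b), the checkpoints do not depend on the offset of the bins. Each of the $N^{O(1)}$ frequencies lies within $\gamma$ of the end of a bin with probability $2\gamma/w$, and the claim follows for large $C_4$. \qed

\end{document}
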